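\documentclass[a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\K}{\mathbf{K}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\lea}{\le_{\K}}
\newcommand{\gS}{\mathbf{S}}
\newcommand{\Sna}{\mathbf{S}^{na}}
\newcommand{\gtp}{\mathbf{gtp}}
\newcommand{\rest}{\upharpoonright}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{lem}[mydef]{Lemma}
\newtheorem{thm}[mydef]{Theorem}
\newtheorem{question}[mydef]{Question}
\newtheorem{remark}[mydef]{Remark}
\newtheorem{notation}[mydef]{Notation}
\newtheorem{fact}[mydef]{Fact}
\newtheorem*{abst}{Theorem}
\newtheorem*{maint}{Theorem \ref{main}}

\title{Building models in local abstract elementary classes by pressing down}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The known constructions of a larger model from stability first develop a special kind of Galois type, either a quasiminimal type or a non-splitting one. We give a short proof of the following result of Mazari-Armida and Yang that needs neither.

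\begin{abst}
Let $\K$ be an abstract elementary class and $\LS(\K)\le\lambda<2^{\aleph_0}$. If $\K$ is stable in $\lambda$ and $(<\lambda^+,\lambda)$-local, and $\K_\lambda$ has amalgamation and no maximal models, then $\K_{\lambda^{++}}\neq\emptyset$.
\end{abst}

The proof picks an isolated type at each stage of countable cofinality of a resolution and applies Fodor's lemma. We also give short proofs of the version for unstable classes and of the version with no bound on $\lambda$.
\end{abstract}

\maketitle

\section{Introduction}

In an abstract elementary class (AEC), in the sense of Shelah \cite{sh88}, there is no compactness theorem to supply large models. One has to ask which properties of the small models force larger ones to exist. The best known form of this problem is due to Grossberg \cite[Problem (5), p.~34]{sh576}:

\begin{question}
Suppose that an AEC $\K$ is categorical in some $\lambda\ge\LS(\K)$ and has, up to isomorphism, at least one but fewer than $2^{\lambda^+}$ models of cardinality $\lambda^+$. Is $\K_{\lambda^{++}}$ non-empty?
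\end{question}

Many partial answers obtain the model from an independence notion; see \cite[II.4.13]{shh}, \cite[12.1]{vas18} and \cite[4.2]{maz20}. Mazari-Armida and Yang \cite[3.14]{may} found that, below the continuum and for local Galois types, it suffices to count types. Our purpose is to give a simpler proof of their theorem.

\begin{maint}
Let $\K$ be an AEC and $\LS(\K)\le\lambda<2^{\aleph_0}$. If $\K$ is stable in $\lambda$ and $(<\lambda^+,\lambda)$-local, and $\K_\lambda$ has amalgamation and no maximal models, then $\K_{\lambda^{++}}\neq\emptyset$.
\end{maint}

We know of two earlier proofs. Like ours, they write a model of cardinality $\lambda^+$ as the union of a chain $\langle M_i:i<\lambda^+\rangle$ in $\K_\lambda$ and extend it by realizing an increasing sequence of non-algebraic types over the $M_i$. The difficulty is to find the sequence, since a non-algebraic type may have no non-algebraic extension to the next model. The original proof studies the types with the $\lambda$-extension property. It characterizes them by their number of realizations, shows that they exist and can be extended, and finds a $\lambda$-unique (or quasiminimal) one among them \cite[3.6--3.10]{may}. This type is then moved inside a maximal model. The second proof, by Mazari-Armida, Vasey and Yang \cite[3.2, 3.6]{mvy}, uses universal extensions together with local character, extension, uniqueness and continuity for non-splitting. It gives more: $\lambda$ is arbitrary, and locality can be weakened to continuity of splitting.

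Our proof never has to choose an extension of a type to the next model, so it needs none of this theory. When $\delta$ has cofinality $\omega$, the non-algebraic types over $M_\delta$ form a complete metric space with fewer than $2^{\aleph_0}$ points. We pick an isolated point $p_\delta$, independently for each $\delta$. By Fodor's lemma, unboundedly many of the $p_\delta$ are isolated by one and the same type, and this forces them to extend one another.

The tools are classical. Finding a branch by pressing down is the usual way to prove Kurepa's theorem on narrow trees (see \cite[7.9]{kan}). Obtaining isolated types from a bound on the number of types goes back at least to Vaught and Morley (see \cite{mor}), and the same counting principle underlies \cite[3.9]{may}. That locality gives upper bounds for chains of types is also known \cite[11.5]{bal}, and we include its proof. What appears to be new is the observation that these three points are enough. The only property of amalgamation that we quote is the usual description of equality of Galois types.

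Section 2 fixes notation. Section 3 begins with the proof of the theorem, which consists of Lemma \ref{bound} and the argument for Theorem \ref{main}. It then treats two known strengthenings, each directly from Lemma \ref{bound}: the version for unstable classes \cite[3.11]{may} is Theorem \ref{unstable}, and the version for arbitrary $\lambda$ is Theorem \ref{any}.

\section{Preliminaries}

For the axioms of an AEC and the definition of Galois types we refer to \cite{bal}. From now on $\K$ is an AEC and $\lambda\ge\LS(\K)$. The class $\K_\lambda$ of models of cardinality $\lambda$ is, as usual, understood to be non-empty. Embeddings are $\K$-embeddings.

A \emph{resolution} of $M\in\K_{\lambda^+}$ is an increasing continuous chain $\langle M_i:i<\lambda^+\rangle$ in $\K_\lambda$ with union $M$. Resolutions exist by the L\"owenheim-Skolem-Tarski axiom. If $\mu\ge\LS(\K)$ and $\K_\mu$ is non-empty and has no maximal models, then the union of a strictly increasing chain of length $\mu^+$ in $\K_\mu$ belongs to $\K_{\mu^+}$. So if neither $\K_\lambda$ nor $\K_{\lambda^+}$ has a maximal model, then $\K_{\lambda^{++}}\neq\emptyset$.

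We write $\gS(M)$ for the set of Galois types $\gtp(a/M,N)$ with $M\lea N$ and $a\in N$, and $\Sna(M)$ for the set of \emph{non-algebraic} ones, those with $a\notin M$. Thus $M$ has a proper extension exactly when $\Sna(M)\ne\emptyset$, and a restriction of a non-algebraic type is non-algebraic. A sequence of types is \emph{increasing} if each term extends the earlier ones.

\begin{mydef}\
\begin{enumerate}
\item $\K$ is \emph{stable in $\lambda$} if there are at most $\lambda$ types over each model in $\K_\lambda$.
\item $\K$ is \emph{$(<\lambda^+,\lambda)$-local} if, whenever $M\in\K_\lambda$ is the union of an increasing continuous chain $\langle M_i:i<\delta\rangle$ with $\delta<\lambda^+$ a limit ordinal, each $p\in\gS(M)$ is determined by $\langle p\rest M_i:i<\delta\rangle$.
\end{enumerate}
\end{mydef}

In \cite{may} the length $\delta$ is a cardinal. This makes no difference, as one can pass to a closed cofinal subchain.

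\begin{notation}
For an embedding $f:M\to N$ and $a\in N$, let $\gtp(a/f,N)\in\gS(M)$ be the type of $a$ over $M$ when $M$ is identified with $f[M]$ by $f$. It is non-algebraic if and only if $a\notin f[M]$, it does not change when $N$ is extended, and its restriction to $M'\lea M$ is $\gtp(a/f\rest M',N)$.
\end{notation}

Every type over a model in $\K_\lambda$ is realized in an extension in $\K_\lambda$. Under amalgamation, equality of two types is witnessed by a single amalgam:

\begin{fact}[see {\cite[\S II.1]{shh}}]\label{eq}
Suppose $\K_\lambda$ has amalgamation. Let $M,L,N\in\K_\lambda$ with $M\lea L$, and let $f:M\to N$ be an embedding. If $\gtp(b/M,L)=\gtp(a/f,N)$, then $f$ extends to an embedding $g:L\to N'$ such that $N\lea N'\in\K_\lambda$ and $g(b)=a$.
\end{fact}

We also use two textbook results.

\begin{fact}\label{text}\
\begin{enumerate}
\item (Cantor) A non-empty complete metric space with fewer than $2^{\aleph_0}$ points has an isolated point.\footnote{Otherwise every open ball contains two disjoint closed balls of arbitrarily small positive radius. Iterating this gives a different point for each element of $2^\omega$.}
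\item (Fodor, see \cite[8.7]{jech}) If $h(\delta)<\delta$ for every $\delta<\lambda^+$ of cofinality $\omega$, then $h$ is constant on a set of $\lambda^+$ such ordinals.
\end{enumerate}
\end{fact}

\section{Main results}

We start with the one lemma that we need. It is the argument of \cite[11.5]{bal}, keeping track of non-algebraicity.

\begin{lem}\label{bound}
Suppose $\K_\lambda$ has amalgamation and $\K$ is $(<\lambda^+,\lambda)$-local. Let $\gamma\le\lambda^+$ be a limit ordinal and $\langle M_i:i<\gamma\rangle$ an increasing continuous chain in $\K_\lambda$ with union $M$. If $\langle p_i\in\Sna(M_i):i<\gamma\rangle$ is increasing, then some $p\in\Sna(M)$ extends every $p_i$.
\end{lem}

\begin{proof}
Write $p_0=\gtp(a/M_0,N_0)$ with $N_0\in\K_\lambda$. For $i<\gamma$ we choose $N_i\in\K_\lambda$ and embeddings $f_i:M_i\to N_i$, both increasing and continuous in $i$, such that $\gtp(a/f_i,N_i)=p_i$.

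\fbox{Construction} Let $f_0$ be the inclusion. Given $f_i$, write $p_{i+1}=\gtp(b/M_{i+1},L)$ with $L\in\K_\lambda$. Since $\gtp(b/M_i,L)=p_i$, Fact \ref{eq} extends $f_i$ to some $g:L\to N_{i+1}$ with $g(b)=a$. Put $f_{i+1}=g\rest M_{i+1}$. At a limit $i$ take unions. Then $\gtp(a/f_i,N_i)$ and $p_i$ agree over $M_j$ for all $j<i$, so they are equal by locality.

\fbox{Enough} The type $p=\gtp(a/\bigcup_i f_i,\bigcup_i N_i)$ extends every $p_i$. It is non-algebraic because $a$ is not in the range of any $f_i$.
\end{proof}

\begin{thm}\label{main}
Let $\K$ be an AEC and $\LS(\K)\le\lambda<2^{\aleph_0}$. If $\K$ is stable in $\lambda$ and $(<\lambda^+,\lambda)$-local, and $\K_\lambda$ has amalgamation and no maximal models, then $\K_{\lambda^{++}}\neq\emptyset$.
\end{thm}

\begin{proof}
Let $M\in\K_{\lambda^+}$, with resolution $\langle M_i:i<\lambda^+\rangle$. It suffices to prove that $\Sna(M)\neq\emptyset$.

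Let $\delta<\lambda^+$ have cofinality $\omega$, and fix $i_0<i_1<\cdots$ cofinal in $\delta$. For distinct $p,q\in\Sna(M_\delta)$ put $d(p,q)=2^{-n}$, where $n$ is least such that $p\rest M_{i_n}\ne q\rest M_{i_n}$. Such an $n$ exists by locality, so $d$ defines a metric. This metric is complete. Indeed, along a Cauchy sequence the restriction to each $M_{i_n}$ is eventually constant, the eventual values form an increasing sequence, and the common extension given by Lemma \ref{bound} is the limit.

The space $\Sna(M_\delta)$ is non-empty because $M_\delta\ne M$, and it has at most $\lambda<2^{\aleph_0}$ points. Hence it has an isolated point $p_\delta$. This means that, for some $h(\delta)<\delta$,
\begin{equation}\label{iso}
p_\delta\text{ is the only non-algebraic extension of }p_\delta\rest M_{h(\delta)}\text{ to }M_\delta.\tag{$*$}
\end{equation}

By Fodor's lemma, $h$ takes some value $j$ at $\lambda^+$ many $\delta$. Since $|\gS(M_j)|\le\lambda$, there are $r\in\gS(M_j)$ and an unbounded set $W\subseteq\lambda^+$ such that $h(\delta)=j$ and $p_\delta\rest M_j=r$ for all $\delta\in W$. If $\delta<\varepsilon$ are in $W$, then $p_\varepsilon\rest M_\delta$ is a non-algebraic extension of $r$, so it equals $p_\delta$ by \eqref{iso}. The restrictions of the types $p_\delta$, $\delta\in W$, therefore form an increasing sequence of non-algebraic types over all the $M_i$. By Lemma \ref{bound}, $\Sna(M)\ne\emptyset$.
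\end{proof}

The main theorem is now proved, and we turn to its two strengthenings. The first uses a weak form of stability from \cite[3.1, 3.2]{may}.

\begin{mydef}
Let $M\in\K_\lambda$. A type $p\in\Sna(M)$ is \emph{$\lambda$-algebraic} if there is $M\lea M'\in\K_\lambda$ such that no member of $\Sna(M')$ extends $p$. The class $\K$ is \emph{stable for $\lambda$-algebraic types in $\lambda$} if there are at most $\lambda$ such types over each $M\in\K_\lambda$.
\end{mydef}

Under this hypothesis there may be more than $\lambda$ candidates for the type $r$ above. So instead of pressing down we build Cantor's binary tree by hand, as in \cite[3.9]{may}. Doing so along a fixed resolution means that neither a count of realizations nor any further amalgamation is needed.

\begin{thm}[{\cite[3.11]{may}}]\label{unstable}
Suppose $\K$ is $(<\lambda^+,\lambda)$-local and stable for $\lambda$-algebraic types in $\lambda$, and $\K_\lambda$ has amalgamation and no maximal models. If there are fewer than $2^{\aleph_0}$ non-algebraic types over each model in $\K_\lambda$, then $\K_{\lambda^{++}}\ne\emptyset$.
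\end{thm}

\begin{proof}
Again let $\langle M_i:i<\lambda^+\rangle$ be a resolution of $M\in\K_{\lambda^+}$. Say that $p\in\Sna(M_i)$ \emph{survives} if it has a non-algebraic extension to every later $M_j$. Restrictions of surviving types survive.

The members of $\Sna(M_i)$ that do not survive are $\lambda$-algebraic, so there are at most $\lambda$ of them. As $\lambda^+$ is regular, there is $i^*\in[i,\lambda^+)$ such that none of them has a non-algebraic extension to $M_{i^*}$. That is, $q\rest M_i$ survives for every $q$ in the non-empty set $\Sna(M_{i^*})$. It follows that some type over $M_0$ survives. It also follows that a surviving type has a surviving extension to any later $M_i$: extend it to a member of $\Sna(M_{i^*})$ and restrict.

Suppose that every surviving type has two surviving extensions to some later model of the chain, and hence to all sufficiently late ones. Then we can choose $i_0<i_1<\cdots$ and surviving types $p_\eta\in\Sna(M_{i_n})$, for $\eta\in 2^n$, such that $p_{\eta0}$ and $p_{\eta1}$ are distinct extensions of $p_\eta$. Applying Lemma \ref{bound} to each branch gives $2^{\aleph_0}$ non-algebraic types over $\bigcup_n M_{i_n}\in\K_\lambda$, a contradiction.

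So some surviving type has exactly one surviving extension to each later $M_j$. By uniqueness these extensions form an increasing sequence, and Lemma \ref{bound} gives $\Sna(M)\ne\emptyset$.
\end{proof}

The second strengthening removes the assumption $\lambda<2^{\aleph_0}$ from Theorem \ref{main}. Here, and only here, we need universal extensions. For $M\lea U$ in $\K_\lambda$, the model $U$ is \emph{universal over} $M$ if every extension of $M$ in $\K_\lambda$ embeds into $U$ over $M$.

\begin{fact}[{\cite[II.1.16]{shh}}, see also {\cite[2.9]{grvan}}]\label{univ}
If $\K$ is stable in $\lambda$ and $\K_\lambda$ has amalgamation and no maximal models, then over each $M\in\K_\lambda$ there is a universal $U\in\K_\lambda$.
\end{fact}

\begin{thm}[{\cite[3.2, 3.6]{mvy}}]\label{any}
If $\K$ is stable in $\lambda$ and $(<\lambda^+,\lambda)$-local, and $\K_\lambda$ has amalgamation and no maximal models, then $\K_{\lambda^{++}}\neq\emptyset$.
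\end{thm}

\begin{proof}
By Fact \ref{univ} there is an increasing continuous chain $\langle U_j:j\le\lambda\rangle$ in $\K_\lambda$ with each $U_{j+1}$ universal over $U_j$. Amalgamation and universality give, for $X\lea Y$ in $\K_\lambda$ and $k<\lambda$:
\begin{equation}\label{ext}
\text{every embedding }X\to U_k\text{ extends to an embedding }Y\to U_{k+1}.\tag{$**$}
\end{equation}
Fix a proper extension $V$ of $U_\lambda$ and $a\in V\setminus U_\lambda$. For an embedding $g:X\to U_\lambda$ put $t(g)=\gtp(a/g,V)\in\Sna(X)$. Below, $2j$ is the ordinal product, so $2(j+1)=2j+2$, and $2j=j$ for limit $j$.

We claim that there are $j<\lambda$ and an embedding $f:U_j\to U_{2j}$ such that, for each $U_j\lea X\in\K_\lambda$, all embeddings $g:X\to U_{2j+1}$ extending $f$ have the same type $t(g)$.

Suppose not, and list $\gS(U_\lambda)$ as $\{q_j:j<\lambda\}$. We choose increasing embeddings $f_j:U_j\to U_{2j}$ for $j\le\lambda$, starting with the identity and taking unions at limits. Given $f_j$, there are $U_j\lea X\in\K_\lambda$ and two extensions $X\to U_{2j+1}$ of $f_j$ with different types. Replacing $X$ by a copy over $U_j$, we may assume $X\lea U_{j+1}$. One of the two extensions, say $g$, has $t(g)\ne q_j\rest X$. Extend it by \eqref{ext} to $f_{j+1}:U_{j+1}\to U_{2j+2}$. In the end $t(f_\lambda)\in\gS(U_\lambda)$ differs from every $q_j$. This contradiction proves the claim.

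Fix $j$ and $f$ as in the claim. For $U_j\lea X\in\K_\lambda$ let $p_X=t(g)$, where $g:X\to U_{2j+1}$ is any extension of $f$; there is one by \eqref{ext}. Restricting embeddings shows that $p_Y$ extends $p_X$ whenever $U_j\lea X\lea Y$. Now let $U_j\lea M\in\K_{\lambda^+}$. Lemma \ref{bound}, applied to these types along a resolution of $M$ that starts with $U_j$, shows that $M$ is not maximal. Such an $M$ exists since $\K_\lambda$ has no maximal models. Hence there is a strictly increasing chain of length $\lambda^{++}$ in $\K_{\lambda^+}$ above $U_j$, and its union is in $\K_{\lambda^{++}}$.
\end{proof}

\begin{remark}
The types $p_X$ are defined by pulling back along an embedding, which is how VanDieren constructs non-splitting extensions \cite[I.4.10]{van}. The last proof thus follows the plan of \cite{mvy}, with one diagonalization in place of the local character, extension and uniqueness properties quoted there. We have not treated the further weakening, in \cite{mvy}, of locality to continuity of splitting.
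\end{remark}

\begin{thebibliography}{GrVan06}

\bibitem[Bal09]{bal}
John T. Baldwin, \textbf{Categoricity}, University Lecture Series, vol.~50, American Mathematical Society (2009).

\bibitem[GrVan06]{grvan}
Rami Grossberg and Monica VanDieren, \emph{Galois-stability for tame abstract elementary classes}, Journal of Mathematical Logic \textbf{6} (2006), no.~1, 25--49.

\bibitem[Jec03]{jech}
Thomas Jech, \textbf{Set Theory}, third edition, Springer (2003).

\bibitem[Kan03]{kan}
Akihiro Kanamori, \textbf{The Higher Infinite}, second edition, Springer (2003).

\bibitem[Maz20]{maz20}
Marcos Mazari-Armida, \emph{Non-forking w-good frames}, Archive for Mathematical Logic \textbf{59} (2020), nos.~1--2, 31--56.

\bibitem[MVY]{mvy}
Marcos Mazari-Armida, Sebastien Vasey and Wentao Yang, \emph{On stability and existence of models in abstract elementary classes}, arXiv:2406.15263.

\bibitem[MaYa]{may}
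Marcos Mazari-Armida and Wentao Yang, \emph{Building models in small cardinals in local abstract elementary classes}, arXiv:2310.14474.

\bibitem[Mor65]{mor}
Michael Morley, \emph{Categoricity in power}, Transactions of the American Mathematical Society \textbf{114} (1965), 514--538.

\bibitem[Sh88]{sh88}
Saharon Shelah, \emph{Classification of nonelementary classes, II. Abstract elementary classes}, Classification theory (John Baldwin, ed.) (1987), 419--497.

\bibitem[Sh576]{sh576}
Saharon Shelah, \emph{Categoricity of an abstract elementary class in two successive cardinals}, Israel Journal of Mathematics \textbf{126} (2001), 29--128.

\bibitem[Sh:h]{shh}
Saharon Shelah, \textbf{Classification Theory for Abstract Elementary Classes}, vols.~1 and 2, College Publications (2009).

\bibitem[Van06]{van}
Monica VanDieren, \emph{Categoricity in abstract elementary classes with no maximal models}, Annals of Pure and Applied Logic \textbf{141} (2006), 108--147.

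\bibitem[Vas18]{vas18}
Sebastien Vasey, \emph{Toward a stability theory of tame abstract elementary classes}, Journal of Mathematical Logic \textbf{18} (2018), no.~2, 1850009.

\end{thebibliography}
\end{document}
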